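# A short proof of the Jacka–Warren theorem on random orderings of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Warren classified the random total orders of $\mathbb Z$ whose law is invariant under increasing relabellings. We derive their theorem, including its almost sure assertions, from two counting arguments. One compares two cards with the cards whose labels lie between theirs. The other uses the fact that the ranks in a finite pack form a permutation. The proof is self-contained and quotes no representation theorem, not even de Finetti's.

## 1. The theorem

We call the integers *cards*. Given a strict total order $\lhd$ on $\mathbb Z$ and a strictly increasing map $f:\mathbb Z\to\mathbb Z$, define $m\lhd^f n$ to mean $f(m)\lhd f(n)$. A random order $\lhd$ is **$\mathcal I$-invariant** if $\lhd^f$ has the same law as $\lhd$ for every such $f$.

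The left and right densities of the cards below $n$ are

$$
X_n=\lim_{N\to\infty}\frac{\#\{n-N\le k<n:\ k\lhd n\}}N,\qquad
Y_n=\lim_{N\to\infty}\frac{\#\{n<k\le n+N:\ k\lhd n\}}N. \tag{1}
$$

In [3] the ranges are $-N\le k\le n$ and $n\le k\le N$. This changes the counts by at most $|n|$ and does not affect the limits.

A probability measure $\mu$ on $[0,1]$ is **quasi-uniform** if $\mu[0,c)\le c\le\mu[0,c]$ for $\mu$-almost every $c$.

A **paintbox** is a family of disjoint nonempty open subintervals of $(0,1)$, called *gaps*, each with one of its two ends marked. It defines a map $\pi:[0,1]\to[0,1]^2$ by

$$
\pi(v)=\begin{cases}(\text{marked end of }G,\ \text{other end of }G)&\text{if $v$ lies in a gap }G,\\ (v,v)&\text{otherwise.}\end{cases}
$$

A **conjugate pair** is a random pair distributed as $\pi(V)$, where $V$ is uniform on $[0,1]$. These are the conjugate pairs of [3]. The first marginal $\mu$ is Lebesgue measure with the mass of each gap moved to its marked end. The second marginal uses the other ends. The two coordinates are equal or are the two ends of a gap.

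Let $\mathbb P^\mu$ be the law of the order obtained from independent conjugate pairs $(X_n,Y_n)$, with $X_n\sim\mu$, by the following rule. For $m<n$,

$$
m\lhd n\iff X_m<X_n,\quad\text{or}\quad Y_m<Y_n,\quad\text{or}\quad X_m=X_n>Y_m=Y_n. \tag{2}
$$

Lemma 2 below shows that this law depends only on $\mu$.

**Theorem** (Jacka and Warren [3, Theorem 3.4]). *Let $\lhd$ be $\mathcal I$-invariant.*

*(a) Almost surely the limits (1) exist, and they satisfy (2) for all $m<n$.*

*(b) The sequence $(X_n)_{n\in\mathbb Z}$ is exchangeable. Almost surely it has an empirical distribution $\mu$, and $\mu$ is quasi-uniform.*

*(c) The conditional law of $\lhd$ given $\mu$ is $\mathbb P^\mu$.*

## 2. Earlier proofs, and what is new

The simplest earlier proof I know is the original one [3]. It has four parts.

1. The theorems of de Finetti and Ryll-Nardzewski [6] give the limits (1) and their exchangeability.
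2. A lemma on weak limits gives quasi-uniformity.
3. The main work is to analyse the classes of cards sharing the same pair $(X_n,Y_n)$. A betweenness argument, with one of several cases written out, shows that $\lhd$ preserves or reverses the natural order on each class. The density of the class is then identified with $|X_n-Y_n|$.
4. Conjugacy is deduced from this analysis and a structure lemma for quasi-uniform measures, whose proof is omitted.

Gnedin and Olshanski [2, Proposition 42] quote the theorem to determine the boundary of the graph of zigzag diagrams. Our paintboxes are their *oriented paintboxes*. In 2026, Makarychev [5, Section 7] classified "strong IDU transformations", which are the systems of finite-dimensional laws of $\mathcal I$-invariant orders. That proof starts from the representation theorem for contractable two-dimensional arrays (see [4, Chapter 7]), a much deeper tool.

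The contribution of this paper is a new proof. It rests on two facts, each obtained by a single count.

* **Three signs.** For $m<n$, the differences $X_n-X_m$, $Y_n-Y_m$ and $X_n-Y_m$ are all $\ge0$ if $m\lhd n$, and all $\le0$ otherwise.
* **Uniform ranks.** For an independent uniform $U$, the variable $UX_0+(1-U)Y_0$ is uniform, even given the empirical law of the pairs.

The first fact says that distinct pairs span non-overlapping intervals, so a pair can be recovered from any interior point of its interval. The second supplies such a point that is uniformly distributed. Together they exhibit the pair as $\pi(V)$. This removes the weak-limit lemma, the entire analysis of classes, and the need for the structure lemma.

Some ingredients are borrowed. The first two of the three sign conditions appear in [3]. The expression $UX+(1-U)Y$ appears in [3, Section 4], where its uniformity for a conjugate pair is used to construct shuffles. We reverse that implication, proving uniformity directly and deducing conjugacy from it. Step 1 below is the classical averaging argument behind the theorems of de Finetti and Ryll-Nardzewski (see [1, 4] for background). It is written out so that nothing has to be quoted.

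## 3. Proof

### Step 1. Averaging

**Lemma 1.** *Let $\xi_1,\xi_2,\dots$ take values in $[0,1]$, and suppose that $(\xi_j,\xi_k)$ has the same law for all $j<k$. Then $A_N=(\xi_1+\dots+\xi_N)/N$ converges almost surely to a limit $A$, and $\mathbb E(A_N-A)^2\le1/N$.*

*Proof.* Put $b=\mathbb E\xi_1\xi_2$ and $c=\mathbb E\xi_1^2-b\le1$. For $M\le N$ we have $\mathbb EA_MA_N=b+c/N$, so
$$\mathbb E(A_M-A_N)^2=c\,(1/M-1/N)\le1/M.$$
Hence there is an $L^2$ limit $A$ satisfying the stated bound. The bound is summable along the squares, so $A_{j^2}\to A$ almost surely. Finally, $|A_N-A_{j^2}|\le2/j$ for $j^2\le N<(j+1)^2$. ∎

By invariance, Lemma 1 applies to $\xi_k=\mathbf 1\{n-k\lhd n\}$ and to $\xi_k=\mathbf 1\{n+k\lhd n\}$. So the limits (1) exist almost surely, and for all $N\ge0$,

$$
\begin{aligned}
\mathbb E\,\bigl|\#\{n-N\le k<n:\ k\lhd n\}-NX_n\bigr|&\le\sqrt N,\\
\mathbb E\,\bigl|\#\{n<k\le n+N:\ k\lhd n\}-NY_n\bigr|&\le\sqrt N.
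\end{aligned}\tag{3}
$$

Write $Z_n=(X_n,Y_n)$. Given $n_1<\dots<n_r$, choose a strictly increasing $f$ with $f(i)=n_i$ for $1\le i\le r$, whose range omits only finitely many integers. Deleting finitely many cards changes no density, so $Z_i(\lhd^f)=Z_{f(i)}(\lhd)$ for all $i\in\mathbb Z$. Thus the law of $(Z_{n_1},\dots,Z_{n_r})$ does not depend on $n_1<\dots<n_r$.

Lemma 1 therefore applies to $\xi_k=g(Z_k)$ for every monomial $g$ on $[0,1]^2$. On this compact set convergence of moments implies weak convergence, so the weak limit
$$\nu=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\delta_{Z_k}$$
exists almost surely. Deleting finitely many cards does not change $\nu$ either. The same maps $f$ now give:

> **(I)** The joint law of $\nu$, of $(Z_{n_1},\dots,Z_{n_r})$, and of the relative $\lhd$-order of $n_1,\dots,n_r$ is the same for all $n_1<\dots<n_r$.

Let $h$ be bounded and measurable, and let $g_1,\dots,g_r$ be continuous. By (I), the expectation $\mathbb E[h(\nu)\prod_ig_i(Z_{n_i})]$ is unchanged when $n_r$ is replaced by $n_r+k$, for $k\ge1$. Averaging over $k\le N$ and letting $N\to\infty$ replaces the last factor by $\int g_r\,d\nu$. Absorb this factor into $h$ and repeat, to obtain
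$$\mathbb E\Bigl[h(\nu)\prod_ig_i(Z_{n_i})\Bigr]=\mathbb E\Bigl[h(\nu)\prod_i\int g_i\,d\nu\Bigr].$$
That is, **given $\nu$, the pairs $(Z_n)_{n\in\mathbb Z}$ are independent with law $\nu$.**

### Step 2. First count: three signs

For $m<n$, put $\varepsilon_{mn}=1$ if $m\lhd n$, and $\varepsilon_{mn}=-1$ otherwise. We claim that almost surely

$$
\varepsilon_{mn}(X_n-X_m)\ge0,\qquad \varepsilon_{mn}(Y_n-Y_m)\ge0,\qquad \varepsilon_{mn}(X_n-Y_m)\ge0. \tag{4}
$$

By transitivity, $\varepsilon_{mn}\bigl(\mathbf 1\{k\lhd n\}-\mathbf 1\{k\lhd m\}\bigr)\ge0$ for every $k$. Averaging over $k<m$ gives the first inequality, and averaging over $k>n$ gives the second.

For the third, take $n=m+N+1$ and average over the $N$ cards with $m<k<n$. These are the $N$ cards just to the left of $n$, and also the $N$ cards just to the right of $m$. So (3) gives
$$\mathbb E\bigl[\bigl(\varepsilon_{mn}(X_n-Y_m)\bigr)^-\bigr]\le2/\sqrt N,$$
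where $t^-=\max(-t,0)$. By (I), the left side is the same for all $m<n$. It is therefore zero, which proves (4).

### Step 3. Second count: uniform ranks

For $z=(x,y)$, put $L(z,u)=ux+(1-u)y$. Let $\lambda$ be Lebesgue measure on $[0,1]$. We claim that almost surely

$$
L\ \text{ maps }\ \nu\otimes\lambda\ \text{ to }\ \lambda. \tag{5}
$$

In the pack $\{0,\dots,N\}$, card $n$ has rank $R_n=\#\{0\le k\le N:k\lhd n\}$. There are $n$ cards to its left and $N-n$ to its right, so (3) gives
$$\mathbb E\,\bigl|R_n/N-L(Z_n,n/N)\bigr|\le2/\sqrt N.$$

The ranks $R_0,\dots,R_N$ are a permutation of $0,\dots,N$. Hence, for a monomial $g$ on $[0,1]$ and a bounded measurable $h$,

$$
\begin{aligned}
\mathbb E[h(\nu)]\;\frac1{N+1}\sum_{n=0}^Ng(n/N)
&=\frac1{N+1}\sum_{n=0}^N\mathbb E\bigl[h(\nu)\,g(R_n/N)\bigr]\\
&=\frac1{N+1}\sum_{n=0}^N\mathbb E\Bigl[h(\nu)\int g\bigl(L(z,n/N)\bigr)\,\nu(dz)\Bigr]+O(N^{-1/2}).
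\end{aligned}
$$

The second equality uses that $g$ is Lipschitz and that $Z_n$ has conditional law $\nu$. Let $N\to\infty$ in these Riemann sums. Since $h$ is arbitrary, $\int g\,d\lambda=\int g\circ L\;d(\nu\otimes\lambda)$ almost surely. There are only countably many monomials, and they determine a measure on $[0,1]$. This proves (5).

### Step 4. The paintbox

Let $C$ be the closed set of pairs $\bigl((x,y),(x',y')\bigr)$ for which $x'-x$, $y'-y$ and $x'-y$ are all $\ge0$ or all $\le0$. By (4) and conditional independence, $(\nu\otimes\nu)(C)=1$ almost surely. Fix a value of $\nu$ satisfying this and (5), and let $K$ be its support. Since $C$ is closed, $K\times K\subseteq C$.

Take distinct points $z=(x,y)$ and $z'=(x',y')$ of $K$, named so that $x<x'$ or $y<y'$. From $(z,z')\in C$ we get $x\le x'$, $y\le y'$ and $y\le x'$. From $(z',z)\in C$ we get $x\le y'$. Thus

$$
\max(x,y)\le\min(x',y'). \tag{6}
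$$

For each $(x,y)\in K$ with $x\ne y$, take the open interval between $x$ and $y$ as a gap, and mark its end $x$. By (6), the gaps are disjoint, and none contains a point $t$ with $(t,t)\in K$. The map $\pi$ of this paintbox therefore satisfies
$$\pi\bigl(L(z,u)\bigr)=z\qquad\text{for all }z\in K,\ 0<u<1.$$
By (5), $\pi$ maps $\lambda$ to $\nu$. In other words, **$\nu$ is the law of a conjugate pair.**

### Step 5. Reading off the theorem

*Part (a).* The law of a conjugate pair has no atom on the diagonal, because $\pi(v)=(t,t)$ forces $v=t$. By conditional independence, almost surely no $m<n$ satisfy $X_m=X_n=Y_m=Y_n$. So the three differences in (4) are not all zero.

If $m\lhd n$, they are all nonnegative. Then either one of the first two is positive, or both vanish and the third is positive. This is the right side of (2). If $n\lhd m$, they are all nonpositive, and the right side of (2) fails. This proves (a).

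For the remaining parts we pass from $\nu$ to its first marginal.

**Lemma 2.** *The first marginal $\mu$ of a conjugate pair is quasi-uniform, and the law of the pair is a Borel function of $\mu$.*

*Proof.* Write $\pi(v)=(x(v),y(v))$, and let $c\in[0,1]$ lie in no gap. The function $x$ is nondecreasing and $x(c)=c$, so

$$
c-\mu[0,c)=\lambda\{v<c:x(v)=c\},\qquad \mu[0,c]-c=\lambda\{v>c:x(v)=c\}.
$$

Both quantities are nonnegative, and no value of $x$ lies in a gap. Hence $\mu$ is quasi-uniform.

The two quantities are the lengths of the gaps marked at $c$ that lie to the left and to the right of $c$ (zero if there is no such gap). Therefore $y(v)$ equals $\mu[0,x(v))$, $v$ or $\mu[0,x(v)]$, according as $v<x(v)$, $v=x(v)$ or $v>x(v)$. Also, $x$ is nondecreasing and maps $\lambda$ to $\mu$, so it agrees almost everywhere with the quantile function of $\mu$. These formulas express $\pi(v)$, for almost every $v$, as a Borel function of $(\mu,v)$. ∎

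*Part (b).* Let $\mu$ be the first marginal of $\nu$. Given $\nu$, the $X_n$ are independent with law $\mu$. So they are exchangeable and have empirical distribution $\mu$. By Step 4 and Lemma 2, $\mu$ is almost surely quasi-uniform.

*Part (c).* By Lemma 2, conditioning on $\mu$ is the same as conditioning on $\nu$. Thus, given $\mu$, the $Z_n$ are independent conjugate pairs with first marginal $\mu$. By (a), they determine $\lhd$ through the rule (2). The conditional law of $\lhd$ is therefore $\mathbb P^\mu$, and the theorem is proved. ∎

## 4. Remarks

Neither remark is used above.

**A shorter rule.** The differences in (4) have a common sign and do not all vanish. Adding them shows that (2) can be replaced by one inequality: almost surely, for all $m<n$,
$$m\lhd n\iff X_m+2Y_m<2X_n+Y_n.$$

**The converse.** As noted in [3], every quasi-uniform $\mu$ occurs. Let $q$ be its quantile function, and put $J_c=\bigl[\mu[0,c),\mu[0,c]\bigr]$. Each atom $c$ lies in $J_c$. Take as gaps marked at $c$ the nonempty intervals among $(\mu[0,c),c)$ and $(c,\mu[0,c])$. These gaps are disjoint, and $q=c$ on those marked at $c$. For almost every $v$, both $v$ and $q(v)$ lie in $J_{q(v)}$, which is a single point unless $q(v)$ is an atom. Hence $q(v)=v$ almost everywhere outside the gaps, and the paintbox has first marginal $\mu$.

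For independent uniform $V_n$, the rule (2) applied to the pairs $\pi(V_n)$ sorts the cards by $V_n$, except within a gap. There it uses the natural order if the right end is marked, and the reverse order otherwise. This is almost surely a total order. It is $\mathcal I$-invariant because the $V_n$ are independent and identically distributed.
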